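\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\def \Z {{\bf Z}}
\def \F {{\bf F}}
\def \P {{\bf P}}
\def \A {{\bf A}}
\def \G {{\bf G}_m}
\def \cO {{\mathcal O}}
\def \pic {{\rm Pic\,}}
\def \Ext {{\rm Ext}}
\def \bQ {{\mathsf Q}}
\def \bS {{\mathsf S}}
\def \bP {{\mathsf P}}
\def \bU {{\mathsf U}}
\def \tQ {\widetilde Q}

\title{Galois groups of wild covers of algebraic groups and homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\markright{GALOIS GROUPS OF WILD COVERS}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. For a finite group $\Gamma$, denote by $p(\Gamma)$ the subgroup generated by its $p$-subgroups. Say that $\Gamma$ \emph{occurs} over a $k$-variety $X$ if it is a quotient of the \'etale fundamental group $\pi_1(X)$. By a theorem of Raynaud \cite{ra} and Harbater \cite{ha94}, conjectured by Abhyankar \cite{ab}, the group $\Gamma$ occurs over a smooth affine curve as soon as $\Gamma/p(\Gamma)$ does. We shall say that a variety has the \emph{Abhyankar property} if the same is true over it. All its Galois groups can then be read off from the maximal prime-to-$p$ quotient $\pi_1^{(p')}(X)$. The question of which varieties have this property is discussed in \cite{happ} and \cite{hops}.

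For algebraic groups, and for homogeneous spaces with connected stabilizers, Brion and Szamuely \cite{bs} proved that $\pi_1^{(p')}(X)$ is commutative and topologically finitely generated, and that the corresponding covers come from central isogenies. They leave aside covers of degree divisible by $p$, in view of Raynaud's theorem for the additive group. Our first result settles Abhyankar's conjecture for all these varieties. We write $\Z_{(p')}$ for the product of the $\Z_\ell$ with $\ell\neq p$.

\begin{theo}\label{class}
Let $X$ be a variety on which a connected algebraic group acts transitively with connected stabilizers. Then $X$ has the Abhyankar property if and only if $\cO(X)\neq k$ and $\pi_1^{(p')}(X)$ is either trivial or isomorphic to $\Z_{(p')}$.
\end{theo}

Thus the property holds for ${\rm SL}(n)$ and ${\rm GL}(n)$, but fails for ${\rm PGL}(n)$ unless $n$ is a power of $p$. The failure for tori of dimension at least $2$ is due to Harbater and van der Put \cite{hp}. They show that if $\Gamma$ occurs over $\G^n$, then $p(\Gamma)$ has an \emph{abelian supplement}, by which we mean an abelian subgroup $A$ of order prime to $p$ with $\Gamma=p(\Gamma)A$; an appendix by Guralnick shows that this is a genuine restriction. Their condition is empty when $\Gamma/p(\Gamma)$ is cyclic, so it says nothing about ${\rm PGL}(n)$.

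The second result replaces the Abhyankar property by an exact criterion, for a large class of finite groups. To state it, let $O_p(\Gamma)$ be the largest normal $p$-subgroup of $\Gamma$. Call a finite group \emph{of Lie type} if it is a central quotient of a product of quasi-simple groups of the form $\bS^\sigma$, where $\bS$ is a simple simply connected group over $\overline\F_p$ and $\sigma$ is a Steinberg endomorphism. The empty product is allowed.

\begin{theo}\label{crit}
Let $X$ be a variety on which a connected linear algebraic group acts transitively with connected stabilizers, and assume $\pi_1^{(p')}(X)\cong\Z_{(p')}^n$ with $n\geq 1$. Let $\Gamma$ be a finite group such that $p(\Gamma)/O_p(\Gamma)$ is of Lie type. The following are equivalent.
\begin{enumerate}
\item[a)] The group $\Gamma$ occurs over $X$.
\item[b)] There is an abelian supplement $A$ of $p(\Gamma)$, generated by $n$ elements, such that $p(\Gamma)$ is generated by $p$-subgroups normalized by $A$.
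\end{enumerate}
\end{theo}

The assumption on $X$ holds for tori, and more generally for reductive groups that are not semisimple and have simply connected derived group. The assumption on $\Gamma$ holds for \emph{every} finite subgroup of ${\rm GL}(d,k)$ when $p\geq 2d+2$: apply the structure theorem of Guralnick (\cite{gu}, Theorem B; see also \cite{ghtt}) to the faithful action of $\Gamma/O_p(\Gamma)$ on the semisimplification of $k^d$. Condition $b)$ is strictly stronger than that of Harbater and van der Put, which is therefore not sufficient, even for split extensions (Corollary \ref{heis}).

The case of ${\rm PGL}(n)$ in Theorem \ref{class} rests on an obstruction of another kind. It is global, and applies to arbitrary varieties.

\begin{theo}\label{coh}
Let $X$ be a variety with the Abhyankar property such that $\Pi=\pi_1^{(p')}(X)$ is topologically finitely generated. Then the natural map $H^i(\Pi,M)\to H^i(X,M)$ to \'etale cohomology is zero for every finite $\Pi$-module $M$ and every $i\geq 3$.
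\end{theo}

The bound is sharp, as this map is injective for $i\leq 2$. One consequence is that Abhyankar's conjecture fails even when the divisor at infinity is smooth and irreducible.

\begin{cor}\label{hyp}
The complement of a smooth hypersurface of degree $d$ in $\P^n$ does not have the Abhyankar property if $n\geq 3$, $d>1$ and $d$ is prime to $p$.
\end{cor}

We do not obtain the complete list of Galois groups over $\G^2$. For groups outside the class of Theorem \ref{crit} we only prove a necessary condition, Corollary \ref{nec}.

Theorem \ref{crit} is proven in Section \ref{sectori}, Theorem \ref{class} in Section \ref{sechom}, and Theorem \ref{coh} and its corollary in Section \ref{seccoh}.

\section{Tori and linear groups}\label{sectori}

This section contains the proof of Theorem \ref{crit}. Two reductions from (\cite{bs}, \S 3) will be used throughout the paper. Let $X=G/H$ with $G$ and $H$ connected. The map $G/H_{\rm red}\to X$ is finite, surjective and purely inseparable, so it affects neither \'etale covers nor the existence of nonconstant regular functions. We therefore assume $H$ reduced. Moreover, the orbit map $G\to X$ is flat with connected fibres, so $\pi_1(G)\to\pi_1(X)$ is surjective.

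If $G$ is linear, its big cell is isomorphic to the product of a torus and an affine space. Hence $G$ has a dense open subvariety $T$ isomorphic to a torus, and $\pi_1(T)\to\pi_1(X)$ is surjective. We thus begin with $T=\G^r$. Put $\Pi_T=\pi_1^{(p')}(T)\cong\Z_{(p')}^r$, and let $N$ be the kernel of $\pi_1(T)\to\Pi_T$. The valuations in the next proof are those used in \cite{hp}. The additional point is that their wild inertia groups generate $N$.

\begin{prop}\label{corner}
There are finitely many closed pro-$p$ subgroups $P_v\subset N$ and continuous homomorphic sections $s_v:\Pi_T\to\pi_1(T)$ such that $s_v(\Pi_T)$ normalizes $P_v$, and the $P_v$ generate $N$ as a closed normal subgroup of $\pi_1(T)$.
\end{prop}

\begin{proof}
Embed $T$ in $(\P^1)^r$, and let $v$ run over the $2r$ boundary divisors. For each $v$, permute and invert the coordinates $t_1,\dots,t_r$ so that $v$ is given by $t_r=0$, and set $K_v=k((t_1))\cdots((t_r))$. This field is henselian for a valuation with residue field $k$ and value group $\Z^r$. Its absolute Galois group is therefore an extension of $\Pi_T$ by a pro-$p$ group, the quotient corresponding to the roots of the $t_i$ of order prime to $p$. The extension splits by the Schur--Zassenhaus theorem. Taking images in $\pi_1(T)$ gives $P_v$ and $s_v$.

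Let $Y\to T$ be a connected Galois cover in whose group all $P_v$ have trivial image. We must show that it is dominated by an isogeny of degree prime to $p$. There is an integer $e$ prime to $p$ such that $Y$ splits over $K_v(t_1^{1/e},\dots,t_r^{1/e})$ for all $v$. After pulling back by the $e$-th power map we may assume that the (possibly disconnected) cover $Y$ splits over every $K_v$, and we must see that it is trivial.

The map from the local ring of the divisor $v$ to $k((t_1))\cdots((t_{r-1}))[[t_r]]$ preserves a uniformizer and induces separable extensions of residue and fraction fields. It is thus regular and faithfully flat, and normalization commutes with this base change. It follows that $Y$ is unramified along $v$. By purity of the branch locus $Y$ extends to an \'etale cover of $(\P^1)^r$, which is simply connected.
\end{proof}

\begin{cor}\label{nec}
If $\Gamma$ occurs over a connected linear algebraic group, then $p(\Gamma)$ is generated by $p$-subgroups each of which is normalized by some abelian supplement of $p(\Gamma)$.
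\end{cor}

\begin{proof}
A surjection $\pi_1(T)\to\Gamma$ maps $N$ onto $p(\Gamma)$, and each $s_v(\Pi_T)$ onto an abelian supplement. Take the conjugates of the images of the $P_v$.
\end{proof}

Let $\ell\neq p$ be a prime and $q\equiv 1 \bmod \ell$ a power of $p$. Let $\zeta\in\F_q$ be a primitive $\ell$-th root of unity, and choose $x,y\in{\rm GL}(\ell,\F_q)$ of order $\ell$ with $xy=\zeta yx$. Their classes $\bar x,\bar y$ generate a subgroup $(\Z/\ell\Z)^2$ of ${\rm PGL}(\ell,\F_q)$.

\begin{cor}\label{heis}
The group $\Gamma={\rm SL}(\ell,\F_q)\rtimes(\Z/\ell\Z)^2$ does not occur over any connected linear algebraic group.
\end{cor}

\begin{proof}
Here $p(\Gamma)={\rm SL}(\ell,\F_q)$. An abelian supplement contains commuting elements $(g,\bar x)$ and $(h,\bar y)$. Their commutation reads $gxhx^{-1}=hygy^{-1}$, whence $(gx)(hy)=\zeta(hy)(gx)$. Taking determinants, we see that a subspace of $\F_q^\ell$ stable under $gx$ and $hy$ has dimension divisible by $\ell$. But the fixed space of a nontrivial $p$-subgroup is nonzero and proper. So no abelian supplement normalizes a nontrivial $p$-subgroup, and Corollary \ref{nec} applies.
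\end{proof}

We now prepare the construction of covers. The first lemma is standard; see \cite{de} for a precise description of the prime-to-$p$ fundamental group.

\begin{lem}\label{units}
Let $X=G/H$ with $G$ connected linear and $H$ connected, and let $u$ be the rank of $\cO(X)^\times/k^\times$. Then $\pi_1^{(p')}(X)$ is the product of $\Z_{(p')}^u$ and a finite group, and there is a morphism $X\to\G^u$ that is surjective on fundamental groups.
\end{lem}

\begin{proof}
By Rosenlicht's lemma, $\cO(X)^\times/k^\times$ is the lattice of characters of $G$ that are trivial on $H$. The group $\pic X$ is finitely generated, since $\pic G$ and the character group of $H$ are (\cite{sa}, Proposition 6.10). As $\pi_1^{(p')}(X)$ is commutative \cite{bs}, the first claim follows from the Kummer sequence. Since $H$ is connected, the above lattice is saturated in the character group of $G$. A basis therefore defines a surjection $G\to\G^u$ with connected kernel, which factors through $X$.
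\end{proof}

Let $Q$ be a group of Lie type and $\tQ=\prod\bS_i^{\sigma_i}$ the product occurring in the definition. The centre of $\tQ$ has order prime to $p$, and the Schur multiplier of $\tQ$ is a $p$-group (\cite{gls}, \S 6.1). Hence $\tQ$ is the largest perfect central extension of $Q$ with kernel of order prime to $p$, and every automorphism of $Q$ lifts uniquely to $\tQ$. Call a $p$-subgroup of $\tQ$ \emph{full} if its projection to each quasi-simple factor is nontrivial.

\begin{lem}\label{model}
Let $A$ be a finite group of order prime to $p$ acting on $\tQ$ and stabilizing a full $p$-subgroup $R$. There exist a semisimple group $\bQ$ over $\overline\F_p$, a Steinberg endomorphism $F$ of $\bQ$, and an action of $A$ on $\bQ$ by algebraic automorphisms commuting with $F$, such that:
\begin{enumerate}
\item[a)] $\bQ^F\cong\tQ$, compatibly with the actions of $A$;
\item[b)] $\bQ$ has opposite parabolic subgroups $\bP_+,\bP_-$, stable under $F$ and $A$, whose unipotent radicals $\bU_+,\bU_-$ have the property that $\bU_+^F$ and $\bU_-^F$ generate $\bQ^F$.
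\end{enumerate}
In particular, $\tQ$ is generated by $A$-stable $p$-subgroups.
\end{lem}

\begin{proof}
For $a)$ we use a form of Weil restriction that makes all automorphisms algebraic. Consider first one factor $S=\bS^\sigma$. Fix a pinning of $\bS$ over $\F_p$, and let $D$ be the group of pinned automorphisms. Let $\varphi$ be the $p$-power Frobenius, except in types $B_2$, $F_4$ for $p=2$ and $G_2$ for $p=3$, where it is the exceptional isogeny whose square is the Frobenius. We may assume $\sigma=\tau\varphi^m$ with $\tau\in D$ and $m\geq 1$. By Steinberg's theorem (\cite{gls}, \S 2.5),
$$
{\rm Aut}(S)=\bS_{\rm ad}^\sigma\rtimes\big((\langle\varphi\rangle\times C_D(\tau))/\langle\sigma\rangle\big).
$$
Set
$$
\bQ=\{(g_i)_{i\in\Z}:\ g_i\in\bS,\ \tau(g_{i+m})=g_i\}\cong\bS^m,\qquad F(g)_i=\varphi(g_{i-1}).
$$
Then $F^m$ acts as $\sigma$ on each coordinate, and $g\mapsto g_0$ identifies $\bQ^F$ with $S$ and $\bQ_{\rm ad}^F$ with $\bS_{\rm ad}^\sigma$. Let $\bQ_{\rm ad}^F$ act on $\bQ$ by conjugation, $C_D(\tau)$ diagonally, and $\varphi$ by the shift $(g_i)\mapsto(g_{i+1})$. Then $\tau\varphi^m$ acts trivially, and we obtain an algebraic action of ${\rm Aut}(S)$ that commutes with $F$ and extends the action on $S$. In general, take the product of these groups, using the same model for isomorphic factors of $\tQ$. The whole of ${\rm Aut}(\tQ)$ acts on this product, which proves $a)$.

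The construction of Borel and Tits \cite{bt} attaches to $R$ a parabolic subgroup $\bP_+$ whose unipotent radical contains $R$. It is canonical, so $\bP_+$ is stable under $F$ and $A$. By Lang's theorem, the $F$-stable parabolic subgroups opposite to $\bP_+$ form a principal homogeneous set under the $p$-group $\bU_+^F$. As the order of $A$ is prime to $p$, it fixes one of them, say $\bP_-$. The subgroup generated by $\bU_+^F$ and $\bU_-^F$ is normalized by $\bP_+^F$ and $\bP_-^F$, and these generate $\bQ^F$. It is therefore normal. Since it contains $R$, its projection to each quasi-simple factor is noncentral, so it contains every factor.
\end{proof}

The use of the Lang map to produce covers of affine space goes back to Nori (see \cite{ka}). We need an equivariant version.

\begin{prop}\label{lang}
In the situation of Lemma \ref{model}, let $Z$ be a smooth affine variety of positive dimension over which $A$ occurs. Then $\tQ\rtimes A$ occurs over $Z$.
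\end{prop}

\begin{proof}
Extend scalars to $k$, and put $V=\bU_+\times\bU_-$ and
$$
W=\{(g,u_+,u_-)\in\bQ\times V:\ g^{-1}F(g)=u_+u_-\}.
$$
By Lang's theorem $W\to V$ is an \'etale $\tQ$-torsor, and $\tQ\rtimes A$ acts on $W$. The points $(g,g^{-1}F(g),1)$ with $g\in\bU_+$ form a connected subvariety of $W$. Hence $\bU_+^F$ stabilizes the component of $W$ through $(1,1,1)$. The same holds for $\bU_-^F$, so $W$ is connected.

Let $Y\to Z$ be a connected Galois cover with group $A$. Then $Y\times W$ is a connected Galois cover of $E=(Y\times V)/A$ with group $\tQ\rtimes A$. The $Z$-scheme $E$ is the product of the unipotent radicals of two parabolic subgroups of the reductive $Z$-group scheme $(Y\times\bQ)/A$. Since $Z$ is affine, $E$ is isomorphic as a $Z$-scheme to a vector bundle (\cite{sga3}, Expos\'e XXVI, Corollaire 2.5). Pulling back along a linear surjection $Z\times\A^b\to E$, we obtain a connected Galois cover of $Z\times\A^b$ with the same group.

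Finally, the ring $\cO(Z)$ is Hilbertian (\cite{fj}, Proposition 13.4.1). So the coordinates of $\A^b$ may be specialized to elements of $\cO(Z)$ in such a way that the resulting \'etale cover of $Z$ is connected.
\end{proof}

\noindent{\em Proof of Theorem \ref{crit}.}
We first reduce to the case $O_p(\Gamma)=1$. Condition $b)$ holds for $\Gamma$ if and only if it holds for $\Gamma/O_p(\Gamma)$, because abelian supplements lift by the Schur--Zassenhaus theorem. By Lemma \ref{units} every group occurring over $\G^n$ occurs over $X$. Over $\G^n$, every finite embedding problem whose kernel is a $p$-group has a proper solution \cite{ha00}. It is therefore enough to show, when $O_p(\Gamma)=1$, that $a)$ implies $b)$ and that $b)$ implies that $\Gamma$ occurs over $\G^n$. Put $Q=p(\Gamma)$.

Assume $b)$. Each $A$-stable $p$-subgroup of $Q$ lifts uniquely to a $p$-subgroup of $\tQ$. These lifts are $A$-stable, and they generate $\tQ$ because $\tQ$ is perfect. Write $\tQ=\prod\tQ_j$, where each $\tQ_j$ is the product of one $A$-orbit of quasi-simple factors. For each $j$, one of the lifts has a nontrivial projection $R_j\subset\tQ_j$. Then $\prod R_j$ is $A$-stable and full. Since $A$ occurs over $\G^n$, so does $\tQ\rtimes A$ by Proposition \ref{lang}, and so does its quotient $\Gamma$.

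Now assume $a)$, and let $\rho:\pi_1(T)\to\pi_1(X)\to\Gamma$ be the resulting surjection. Corollary \ref{nec} may give different supplements for different factors of $Q$. To combine them we lift $\rho$ to $\tQ$.

Fix one of the sections $s$ of Proposition \ref{corner}. Let $\Pi_T$ act on $Q$, and hence on $\tQ$, through $\rho s$. As $\rho(N)=Q$, the map $\rho$ is the composite of the homomorphisms
$$
\pi_1(T)=N\rtimes s(\Pi_T)\longrightarrow Q\rtimes\Pi_T\longrightarrow\Gamma,
$$
given by $\nu\, s(a)\mapsto(\rho(\nu),a)$ and $(g,a)\mapsto g\,\rho s(a)$. The obstruction to lifting the first one to $\tQ\rtimes\Pi_T$ lies in $H^2(\pi_1(T),C)$, where $C=\ker(\tQ\to Q)$, and it is killed by $s^*$.

For $\ell\neq p$ the ring $H^*(T,\Z/\ell\Z)$ is generated in degree one (\cite{bs}, Lemma 4.1), so the $\ell$-th power map kills it in positive degrees. Since $N$ is the fundamental group of the limit of the isogenies of degree prime to $p$, we get $H^1(N,C)=H^2(N,C)=0$. Thus inflation from $H^2(\Pi_T,C)$ is an isomorphism, with inverse $s^*$, and the obstruction vanishes. Let $\tilde\rho:\pi_1(T)\to\tQ\rtimes\Pi_T$ be a lift. We have $\tilde\rho(N)=\tQ$, again because $\tQ$ is perfect.

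Write $\tQ=\prod\tQ_j$, this time according to the orbits of $\Pi_T$. For each $j$, Proposition \ref{corner} gives a $v$ such that the image $R_j$ of $P_v$ in $\tQ_j$ is nontrivial. The image of $s_v$ in $\tQ_j\rtimes\Pi_T$ has the form $a\mapsto(c_j(a),a)$ and normalizes $R_j$. Therefore
$$
a\longmapsto\big((c_j(a))_j,\,a\big)
$$
is a homomorphism $\Pi_T\to\tQ\rtimes\Pi_T$ whose image normalizes $R=\prod R_j$. Moreover $R$ is full, since this image permutes the factors of each $\tQ_j$ transitively.

Let $\psi:\Pi_T\to\Gamma$ be the induced homomorphism. It lifts the surjection $\Pi_T\to\Gamma/Q$, which factors through $\pi_1^{(p')}(X)\cong\Z_{(p')}^n$. Choose a section of $\Pi_T\to\pi_1^{(p')}(X)$, and let $A$ be the image of this section under $\psi$. Then $A$ is an abelian supplement generated by $n$ elements, and it stabilizes $R$. The last assertion of Lemma \ref{model} gives $b)$.\qed

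\section{Homogeneous spaces}\label{sechom}

Here we prove Theorem \ref{class}, granting Theorem \ref{coh}. Write $X=G/H$ and $\Pi=\pi_1^{(p')}(X)$. We need three lemmas, each giving a case in which the Abhyankar property fails. The first one adapts the argument of Stix recorded in (\cite{bs}, \S 2).

\begin{lem}\label{const}
If $\cO(X)=k$, every $p$-group occurring over $X$ is commutative.
\end{lem}

\begin{proof}
Let $V\to G$ and $Y\to X$ be connected finite \'etale covers. Then $\cO(Y)=k$, so $\cO(V\times Y)=\cO(V)$ and
$$
H^1(V\times Y,\cO)=H^1(V,\cO)\oplus\big(\cO(V)\otimes H^1(Y,\cO)\big).
$$
An element of the second summand is a morphism from $V$ to a finite-dimensional subspace of $H^1(Y,\cO)$. If it is fixed by Frobenius, then so are its values. A finite-dimensional subspace contains only finitely many fixed vectors, so the morphism is constant. The Artin--Schreier sequence now gives
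$$
H^1(V\times Y,\F_p)=H^1(V,\F_p)\oplus H^1(Y,\F_p).
$$
Passing to the limit over $V$ and $Y$, we find that the kernel of the surjection $\pi_1(G\times X)\to\pi_1(G)\times\pi_1(X)$ has no nontrivial $p$-quotient.

Given a surjection of $\pi_1(X)$ onto a finite $p$-group $\Gamma$, the action $G\times X\to X$ therefore induces a homomorphism $\pi_1(G)\times\pi_1(X)\to\Gamma$. Each factor maps onto $\Gamma$, and the two factors commute.
\end{proof}

As in (\cite{bs}, \S 3), we may assume that $G$ acts faithfully. Then $H$ lies in the largest connected linear subgroup $G_{\rm aff}$, and $X$ maps with connected fibres onto the abelian variety $B=G/G_{\rm aff}$.

\begin{lem}\label{abvar}
If $\dim B>0$, then $X$ does not have the Abhyankar property.
\end{lem}

\begin{proof}
The largest anti-affine subgroup $G_{\rm ant}$ of $G$ is an extension of an abelian variety $B'$ by a torus $S$ (\cite{br}, Proposition 2.2), and $B'\to B$ is an isogeny (see \cite{bs}, \S 3). The direct image of the structure sheaf under $G_{\rm ant}\to B'$ is a sum of line bundles $L_\lambda$, indexed by the characters of $S$. Their classes form a finitely generated subgroup of ${\rm Pic}^0(B')$.

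Choose $L\in{\rm Pic}^0(B)$ of prime order $\ell\neq p$, with $\ell$ so large that the pullback of $L$ to $B'$ is not in this subgroup. We denote all pullbacks of $L$ by the same letter. A nontrivial line bundle in ${\rm Pic}^0(B')$ has no cohomology (\cite{mu}, \S 8), so
$$
H^i(G_{\rm ant},L)=\bigoplus_\lambda H^i(B',L\otimes L_\lambda)=0\quad\text{for all }i.
$$
The base change of the torsor $\phi:G\to G/G_{\rm ant}$ along itself is the projection $G\times G_{\rm ant}\to G$, and $L$ pulls back to $L\boxtimes L$ under multiplication. Flat base change gives $R^i\phi_*L=0$ for all $i$. Hence $H^i(G,L)=0$ for all $i$.

Let $q\equiv 1\bmod\ell$ be a power of $p$. We have $L\cong\F_q(\chi)\otimes_{\F_q}\cO$ for a character $\chi:\pi_1(B)\to\F_q^\times$ of order $\ell$. The twisted Artin--Schreier sequence $0\to\F_q(\chi)\to L\to L\to 0$ shows that $H^1(\pi_1(G),\F_q(\chi))=0$.

Put $A=\Pi/\ell\Pi$ and $\Gamma=\F_q[A]\rtimes A$, so that $\Gamma/p(\Gamma)=A$ occurs over $X$. Suppose that $\Gamma$ occurs. All surjections $\pi_1(X)\to A$ have the same kernel, so $\chi$ factors through the one induced by $\Gamma$. We obtain a surjection $\pi_1(G)\to\F_q(\chi)\rtimes A$. Its first component is a $1$-cocycle that does not vanish on the kernel of $\chi$, and so is not a coboundary. This is a contradiction.
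\end{proof}

\begin{lem}\label{cyc}
If $G$ is linear and $\Pi$ is finite, cyclic and nontrivial, then $X$ does not have the Abhyankar property.
\end{lem}

\begin{proof}
Let $Y\to X$ be the Galois cover with group $\Pi$, let $n$ be its degree, and let $\ell$ be a prime dividing $n$. Cohomology will have coefficients in $\Z/\ell\Z$. By the maximality of $\Pi$ we have $H^1(Y)=0$.

According to (\cite{bs}, Theorem 1.2), $Y$ is homogeneous under a connected group $\tilde G$, where $\tilde G\to G$ is a central isogeny whose kernel $\Pi$ acts as the Galois group of $Y$. The cyclic group $\Pi$ consists of semisimple elements, so it lies in a torus of $\tilde G$. It is therefore the image of $\mu_n$ under a cocharacter. Thus $\G$ acts on $Y$, and $X=Y/\mu_n$.

We claim that $H^2(X)\to H^2(Y)$ is surjective. Let $\G$ act on $E=\A^2\setminus\{0\}$ by scalars. A point of $E$ gives maps
$$
Y\longrightarrow Y_1=(Y\times E)/\mu_n\longrightarrow Y_2=(Y\times E)/\G.
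$$
The variety $Y_2$ is a Zariski locally trivial fibration over $\P^1$ with fibre $Y$. The higher direct images of $\Z/\ell\Z$ are locally constant, hence constant. Since $H^1(Y)=0$ and $H^3(\P^1)=0$, the Leray spectral sequence shows that $H^2(Y_2)\to H^2(Y)$ is surjective. On the other hand, $Y_1$ is the complement of the zero section in a vector bundle of rank $2$ over $X$, so $H^2(X)\cong H^2(Y_1)$. The claim follows.

As $H^1(Y)=0$, the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{hs}
H^2(X)\to H^2(Y)^\Pi\to H^3(\Pi)\to H^3(X).
\end{equation}
By the claim, $H^3(\Pi)\cong\Z/\ell\Z$ injects into $H^3(X)$. We conclude by Theorem \ref{coh}.
\end{proof}

\noindent{\em Proof of Theorem \ref{class}.}
Assume that $X$ has the Abhyankar property. Then all $p$-groups occur over $X$, so $\cO(X)\neq k$ by Lemma \ref{const}. By Lemma \ref{abvar}, $G$ is linear. If the commutative group $\Pi$ were not procyclic, it would have a quotient $(\Z/\ell\Z)^2$. The group of Corollary \ref{heis} would then occur over $X$, and hence over $G$, which is impossible. So $\Pi$ is procyclic. By Lemma \ref{units} it is either $\Z_{(p')}$ or finite, and in the latter case it is trivial by Lemma \ref{cyc}.

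Conversely, suppose first that $\Pi\cong\Z_{(p')}$. Since $\Pi$ surjects onto $\pi_1^{(p')}(B)\cong\Z_{(p')}^{2\dim B}$, the group $G$ is linear. Lemma \ref{units} gives a surjection $\pi_1(X)\to\pi_1(\G)$, and every $\Gamma$ with $\Gamma/p(\Gamma)$ cyclic occurs over $\G$ by \cite{ha94}.

Suppose finally that $\Pi$ is trivial and $f\in\cO(X)$ is nonconstant. As $X$ is normal, $f$ factors through the normalization $C$ of $\A^1$ in the algebraic closure of $k(f)$ in $k(X)$. This is a smooth affine curve, and $\pi_1(X)\to\pi_1(C)$ is surjective because $k(C)$ is algebraically closed in $k(X)$. Every $\Gamma$ with $\Gamma=p(\Gamma)$ occurs over $C$ by \cite{ra} and \cite{ha94}.\qed

\section{A cohomological obstruction}\label{seccoh}

It remains to prove Theorem \ref{coh} and Corollary \ref{hyp}. Both follow from a statement about finite groups: an extension by a group generated by $p$-subgroups can kill all cohomology above degree $2$.

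\begin{prop}\label{kill}
Let $\Delta$ be a finite group of order prime to $p$, and $e>1$ an integer prime to $p$. There is a finite group $\Gamma$ with $\Gamma/p(\Gamma)\cong\Delta$ such that the inflation map $H^i(\Delta,M)\to H^i(\Gamma,M)$ is zero for all $i\geq 3$ and all $(\Z/e\Z)[\Delta]$-modules $M$.
\end{prop}

\begin{proof}
Put $\Lambda=(\Z/e\Z)[\Delta]$. Choose an exact sequence
$$
0\to\Omega\to F_1\to F_0\to\Z/e\Z\to 0
$$
and a surjection $d:F_2\to\Omega$, where the $F_j$ are free $\Lambda$-modules of finite rank. The sequence defines a class $\varepsilon\in\Ext^2_\Lambda(\Z/e\Z,\Omega)=H^2(\Delta,\Omega)$. By dimension shifting, every class in $H^i(\Delta,M)$ with $i\geq 3$ is a Yoneda product $u\circ\varepsilon$ with $u\in\Ext^{i-2}_\Lambda(\Omega,M)$.

It suffices to construct $\Gamma$ so that ${\rm inf}(\varepsilon)=d_*\eta$ for some $\eta\in H^2(\Gamma,F_2)$. Indeed, we then have
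$$
{\rm inf}(u\circ\varepsilon)={\rm inf}(d^*u)\circ\eta=0,
$$
because $d^*u$ lies in $\Ext^{i-2}_\Lambda(F_2,M)=0$.

Let $q\equiv 1\bmod e$ be a power of $p$. The group $S={\rm SL}(e,\F_q)$ is generated by elements of order $p$, and its centre is cyclic of order $e$. Let $I$ be a basis of $F_2$ over $\Z/e\Z$ that is permuted by $\Delta$. Then $\Delta$ acts on $S^I$ by permuting the factors, and the centre of $S^I$ may be identified with the $\Delta$-module $F_2$. Let
$$
1\to\Omega\to E\to\Delta\to 1
$$
be an extension with class $\varepsilon$, and let $E$ act on $S^I$ through $\Delta$. The subgroup $K=\{(z,d(z)^{-1}):z\in F_2\}$ is normal in $S^I\rtimes E$. Define
$$
\Gamma=(S^I\rtimes E)/K.
$$
The image of $S^I$ in $\Gamma$ is a normal subgroup generated by $p$-subgroups, and the quotient is $E/d(F_2)=\Delta$. So this image is $p(\Gamma)$.

The extension $1\to K\to S^I\rtimes E\to\Gamma\to 1$ has a class $\eta'\in H^2(\Gamma,F_2)$. The projection onto $E$ maps it to the extension defining $\varepsilon$, inducing $-d$ on kernels and $\Gamma\to\Delta$ on quotients. Hence ${\rm inf}(\varepsilon)=d_*(-\eta')$, as required.
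\end{proof}

\noindent{\em Proof of Theorem \ref{coh}.}
We may assume that $M$ is killed by an integer $e>1$ prime to $p$, since its $p$-primary part has no higher $\Pi$-cohomology. For $m\geq 1$, let $\Pi_m$ be the intersection of the open subgroups of index at most $m$ in $\Pi$. These are open normal subgroups, and they are cofinal. So a given class $\alpha\in H^i(\Pi,M)$ is inflated from $\Delta=\Pi/\Pi_m$ for some $m$.

The subgroups of index at most $m$ in $\Delta$ have trivial intersection. Hence every surjection $\Pi\to\Delta$ kills $\Pi_m$, and so differs from the canonical one by an automorphism of $\Delta$. Let $\Gamma$ be the group of Proposition \ref{kill}. It occurs over $X$ by assumption. After changing the identification $\Gamma/p(\Gamma)\cong\Delta$, which does not affect the conclusion of the proposition, the canonical map $\pi_1(X)\to\Delta$ factors through $\Gamma$. Thus $\alpha$ already vanishes in $H^i(\pi_1(X),M)$, and therefore in $H^i(X,M)$.\qed

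\medskip
\noindent{\em Proof of Corollary \ref{hyp}.}
Let $X$ be the complement of the hypersurface $f=0$. It has no nonconstant units, and $\pic X\cong\Z/d\Z$. By Kummer theory its only connected Galois cover with group $\Delta=\Z/d\Z$ is the affine hypersurface $Y\subset\A^{n+1}$ given by $f=1$.

Let $\ell$ be a prime dividing $d$. The variety $Y$ is the complement of a smooth hyperplane section in a smooth projective hypersurface of dimension $n\geq 3$. The weak Lefschetz theorem and the Gysin sequence give $H^1(Y,\Z/\ell\Z)=H^2(Y,\Z/\ell\Z)=0$. By the sequence (\ref{hs}) for this cover, $H^3(\Delta,\Z/\ell\Z)\neq 0$ injects into $H^3(X,\Z/\ell\Z)$. So the group attached to $\Delta$ and $e=\ell$ by Proposition \ref{kill} does not occur over $X$, although $\Delta$ does.\qed

\begin{rema}\rm
The proof of Corollary \ref{hyp} does not apply to plane curves, since an affine surface has no cohomology in degree $3$. We do not know whether the complement of a smooth conic in $\P^2$ has the Abhyankar property for odd $p$. This variety is the quotient of ${\rm SL}(2)$ by the normalizer of a maximal torus, so it is a first open case of the problem solved by Theorem \ref{class} when the stabilizer is not connected.
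\end{rema}

\end{document}
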